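# Zilber–Pink up to a factor of two on fibered powers of elliptic surfaces

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $X$ be a subvariety of codimension $c\ge1$ in a fibered power of a non-isotrivial elliptic surface over $\overline{\mathbb Q}$. Suppose that $X$ dominates the base and lies in no proper special subvariety. Habegger proved that the special points are not Zariski dense in $X$. We prove that the intersection of $X$ with all special subvarieties of dimension at most $c/2$ is not Zariski dense. No non-degeneracy hypothesis is needed. Under a condition on the projections of $X$, which always holds for $c\le2$, we reach the full range predicted by the Zilber–Pink conjecture. We strengthen Habegger's height inequality and his theorem on isogenous fibers in the same way.

## 1. Introduction

Let $\mathcal E\to S=\mathbb P^1\smallsetminus\{0,1,\infty\}$ be the Legendre family $E_\lambda: y^2=x(x-1)(x-\lambda)$. Let $\mathcal E^g$ be its $g$-th fibered power, with $\mathcal E^0=S$. Varieties are defined over $\overline{\mathbb Q}\subset\mathbb C$ unless stated otherwise. The *special subvarieties* of $\mathcal E^g$ are the components of flat subgroup schemes and the components of algebraic subgroups of fibers with complex multiplication (CM).

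**Conjecture (Zilber–Pink, in the form of [Pk]).** *Let $X\subset\mathcal E^g$ be irreducible of codimension $c$ and contained in no proper special subvariety. Then the intersection of $X$ with the union of all special subvarieties $H$ with $\dim H<c$ is not Zariski dense in $X$.*

### Previous results

Habegger [Ha, Theorem 1.1] treats $\dim H=0$. His Theorem 1.2 is the analogue for torsion points in the fibers isogenous to a fixed elliptic curve. Both rest on his Theorem 1.3, the inequality $h(\lambda)\le C\max\{1,\hat h(P)\}$ on a dense open subset of $X$. The best later results known to me are the following.

* These three theorems have been extended to general families of abelian varieties [Ga1, Di1, Ri, DGH, YZ], and the first has been made effective [BJST]. The extensions of the first two concern points rather than positive-dimensional $H$. Torsion multisections $H$ are covered by the relative Manin–Mumford theorem [GH].
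* The conjecture holds for curves, by Barroero–Capuano [BC] and Barroero [Ba]. See also [BD, Fe].
* For $X$ inside one fiber it is a case of the abelian Zilber–Pink conjecture, proved in the preprint [OAI].
* For higher-dimensional $X$ dominating the base, Barroero, Capuano, Ge and Tropeano [BCGT] use Ge's height bound [Ge] to treat flat subgroup schemes of relative dimension $<t$ in any abelian scheme. To obtain non-density they need $X$ to be *$t$-nondegenerate*. They do not treat subgroups of CM fibers.

### New results

A vector $v\in\mathbb Z^g$ defines a homomorphism $\mathcal E^g\to\mathcal E$ by $v(P)=\sum v_iP_i$. Call an irreducible closed subvariety $X\subset\mathcal E^g$ *free* if it dominates $S$ and no nonzero $v$ vanishes on it. Equivalently, $X$ dominates $S$ and lies in no proper special subvariety [Ha, §2.4].

A subspace $V\subset\mathbb C^g$ is *rational* if it has a basis in $\mathbb Z^g$. Such a basis defines $q_V:\mathcal E^g\to\mathcal E^{\dim V}$. If $X$ is free, so is $q_V(X)$. Write $d_X(V)$ and $c_X(V)$ for the dimension and codimension of $q_V(X)$. For $X$ free of codimension $c\geq 1$ and $e\in\{0,1\}$, put
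$$\kappa_e(X)=\min\Big\{c-e,\ \min_{V:\ d_X(V)<\dim X}\ \max\{c_X(V)-e,\ c-c_X(V)+1\}\Big\}.$$
The two entries of the maximum add up to $c+1-e$. Hence
$$\kappa_0(X)\ge\lfloor c/2\rfloor+1,\qquad \kappa_1(X)\ge\min\{c-1,\lceil c/2\rceil\}.\tag{1}$$
Also $\kappa_1(X)\ge\kappa_0(X)-1$.

Let $P=(P_1,\dots,P_g)\in E_\lambda^g(\overline{\mathbb Q})$. Write $\operatorname{rk}_{\mathbb Z}P$ for the rank of the group generated by the $P_i$, and $\operatorname{rk}P$ for the rank of the $\operatorname{End}(E_\lambda)$-module they generate. Let $\mu_1(P)\ge\dots\ge\mu_g(P)\ge0$ be the eigenvalues of the Néron–Tate Gram matrix $(\langle P_i,P_j\rangle)$.

**Theorem 1.** *Let $X\subsetneq\mathcal E^g$ be free and let $E_0$ be an elliptic curve over $\overline{\mathbb Q}$. There are a dense open subset $U\subset X$ and a constant $C$ such that every $P\in U(\overline{\mathbb Q})$, with $\lambda$ its image in $S$, satisfies:*

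* **(a)** $\operatorname{rk}_{\mathbb Z}P\ge\kappa_1(X)$;
* **(b)** $\operatorname{rk}P\ge\kappa_0(X)$ *if $E_\lambda$ has CM or is isogenous to $E_0$*;
* **(c)** $h(\lambda)\le C\max\{1,\mu_{\kappa_0(X)}(P)\}$.

For free $X$, Habegger's three theorems are (b) and (c) with $\kappa_0(X)$ replaced by $1$.

**Corollary 2.** *Let $X\subset\mathcal E^g$ be free of codimension $c\ge1$.*

1. *The intersection of $X$ with the union of all special subvarieties of dimension $\le c/2$ is not Zariski dense in $X$.*
2. *The conjecture holds for $X$ if there is no rational $V$ with $d_X(V)<\dim X$ and $1<c_X(V)<c$.*

*Moreover, the conjecture holds for all subvarieties of codimension at most $2$ in any $\mathcal E^g$, and for all subvarieties of $\mathcal E^g$ when $g\le3$.*

*Proof.* Let $H$ be special with $\dim H<\kappa_0(X)$. If $H$ dominates $S$, its algebraic points have $\operatorname{rk}_{\mathbb Z}\le\dim H-1<\kappa_1(X)$. Otherwise $H$ lies in a CM fiber and its points have $\operatorname{rk}\le\dim H$. In both cases $H\cap U=\emptyset$. Part 1 now follows from (1). Under the hypothesis of part 2 we have $\kappa_0(X)=c$.

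That hypothesis holds if $c\le2$ or $\dim X=1$, and this covers every free $X$ when $g\le3$. The remaining cases of the last assertion lie in one fiber. They are points, whole fibers, hypersurfaces of the fiber [Ra], or curves [HP2]. ∎

**Example.** Let $\mathcal C\subset\mathcal E^2$ be a surface whose generic fiber is a geometrically irreducible curve of genus at least $2$. Its fibered power $X=\mathcal C^m\subset\mathcal E^{2m}$ has codimension $m$. It is $t$-degenerate for all $t\ge2$, so [BCGT] gives non-density only for torsion points. Corollary 2 applies to all special subvarieties of dimension at most $m/2$.

Theorem 1 also holds for any non-isotrivial elliptic scheme over a curve over $\overline{\mathbb Q}$, with $h(\lambda)$ replaced by a height on the base. After shrinking the base and making a finite base change, such a scheme is pulled back from $\mathcal E$ [Ha, §5.2]. This preserves the numbers $d_X(V)$, the ranks and the Gram matrices.

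I do not prove the full conjecture when $\kappa_0(X)<c$. The reason for the gap is explained at the end of §2. The proofs are not effective.

### Sources of the method

Section 4 uses the method of Vojta and Faltings [Fa], as developed by Rémond and Dill (see [Di2]). The decomposition into height scales and the scaling argument in Lemma 6 appear in [OAI] for a fixed abelian variety. Here the elliptic curve and its endomorphism ring vary, and we prove the required uniform estimates directly. No result of [OAI] is used. Section 5 follows the approach of [Ge]. Section 6 follows the Pila–Zannier strategy as in [HP2, BC, Ba].

## 2. Reduction to three propositions

**Heights.** Let $L=x^*\mathcal O(1)$ be the line bundle of twice the origin on $E_\lambda$. Let $\hat h$ be its Néron–Tate height, and put $\hat h(P)=\sum\hat h(P_i)$. We have $\hat h=h\circ x+O(\max\{1,h(\lambda)\})$ on $E_\lambda$.

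Embed $\operatorname{End}(E_\lambda)$ in $\mathbb C$ by its action on differentials, and put $\mathbb K=\operatorname{End}(E_\lambda)\otimes\mathbb R$, which is $\mathbb R$ or $\mathbb C$. Then $\hat h^{1/2}$ is a norm on the $\mathbb K$-vector space $E_\lambda(\overline{\mathbb Q})\otimes\mathbb R$. So $v(P)$ makes sense for $v\in\mathbb K^g$, and $\hat h(v(P))\le|v|^2\hat h(P)$.

**Sequences.** Fix a non-principal ultrafilter on $\mathbb N$. The phrase "almost all $n$", limits, and the symbols $O,o,\asymp$ refer to it. All assertions about sequences are meant for almost all $n$. In particular, a sequence with finitely many values is treated as constant.

A sequence in $X(\overline{\mathbb Q})$ is *generic* if, for each proper closed subset of $X$, almost all its terms lie outside that subset. For points $P_n$ above $\lambda_n$ we write $E_n=E_{\lambda_n}$ and $h_n=\max\{1,h(\lambda_n)\}$.

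Let ${}^*\overline{\mathbb Q}\subset{}^*\mathbb C$ be the ultrapowers. For a sequence $T=(T_n)$ with $T_n\ge1$, let $F_{\le T}\subset{}^*\overline{\mathbb Q}$ consist of the classes of sequences of height $O(T_n)$. If $T_n\to\infty$, define $F_{<T}$ in the same way with $o(T_n)$. By the elementary height inequalities, these are algebraically closed fields containing $\overline{\mathbb Q}$.

A variety over one of these fields is represented by a sequence of varieties over $\overline{\mathbb Q}$. Polynomial identities and constructible properties, such as irreducibility, dimension, degree and étaleness at a point, pass to almost all members of the sequence.

**Proposition 3.** *Let $(\lambda_n)$ be generic in $S$, let $g\ge1$, and let $P_n\in E_n^g(\overline{\mathbb Q})$. Suppose that $\hat h(v(P_n))/h_n\to\infty$ for every nonzero $v\in\mathbb Z^g$. Let $t$ be the transcendence degree of the point $(P_n)$ over $F_{\le (h_n)}$. If $R_n\subset\mathbb K^g$ are subspaces on which $\hat h(v(P_n))\le O(h_n)|v|^2$, then $\dim R_n<t$.*

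**Proposition 4.** *Let $(P_n)$ be generic in a free $X\subset\mathcal E^g$, with $\hat h(P_n)=O(h_n)$ and $h_n\to\infty$. If $R_n\subset\mathbb R^g$ are subspaces on which $\hat h(v(P_n))\le o(h_n)|v|^2$, then $\dim R_n<\dim X$.*

**Proposition 5.** *Let $(P_n)$ be generic in a free $X\subset\mathcal E^g$, with $\hat h(P_n)=O(h_n)$.*

* (i) *If $h_n=O(1)$, then $g-\operatorname{rk}_{\mathbb Z}P_n\le\dim X$.*
* (ii) *If each $E_n$ has CM or is isogenous to $E_0$, then $g-\operatorname{rk}P_n<\dim X$.*

*Proof of Theorem 1.* Suppose that one of (a), (b), (c) fails for all $U$ and $C$. Put $e=1$ in case (a) and $e=0$ otherwise. Since $X$ has only countably many closed subsets, there are a generic sequence $(P_n)$ and an integer $0\le r<\kappa_e(X)$ such that, respectively:

* (a) $\operatorname{rk}_{\mathbb Z}P_n=r$;
* (b) $\operatorname{rk}P_n=r$, and $E_n$ has CM or is isogenous to $E_0$;
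* (c) $h_n\to\infty$ and $\mu_{r+1}(P_n)=o(h_n)$.

The $v\in\mathbb Q^g$ with $\hat h(v(P_n))=O(h_n)$ form a subspace, of dimension $g_0$ say. Applying an integer matrix of nonzero determinant to $X$ and $P_n$ preserves $\kappa_e$ and the ranks, and changes the $\mu_i$ by bounded factors. So we may assume that this subspace is $\mathbb Q^{g_0}\times0$.

Write $P_n=(P_n',P_n'')$ accordingly. Let $Y\subset\mathcal E^{g_0}$ be the projection of $X$, and let $c_0=g_0+1-\dim Y$ be its codimension. Then $(P_n')$ is generic in $Y$ and $\hat h(P'_n)=O(h_n)$.

Define a subspace $R_n$ of codimension $r$ as follows. In case (a) it is the real span of the $\mathbb Z$-relations of $P_n$. In case (b) it is the $\mathbb K$-span of the $\operatorname{End}(E_n)$-relations. In case (c) it is the span of eigenvectors for $\mu_{r+1},\dots,\mu_g$. Its intersection with either block of coordinates has codimension at most $r$ in that block.

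Apply Proposition 5 to $P'_n$ in case (b), and in case (a) with $h_n=O(1)$. Apply Proposition 4 in the other cases. We obtain $g_0-r<\dim Y+e$, that is,
$$r\ge c_0-e.\tag{2}$$
If $g_0=g$, then $r\ge c-e\ge\kappa_e(X)$, a contradiction.

Suppose $g_0<g$. The point $(P_n')$ is a generic point of $Y$ with coordinates in $F_{\le(h_n)}$. So $(P''_n)$ has transcendence degree $t\le\dim X-\dim Y$ over that field. Apply Proposition 3 to $P_n''$ and to the $\mathbb K$-span of the part of $R_n$ in the second block. It gives $t\ge1$ and $g-g_0-r<t$. Hence $\dim Y<\dim X$ and
$$r\ge c-c_0+1.\tag{3}$$
By (2) and (3), $r\ge\kappa_e(X)$, again a contradiction. ∎

The factor two arises because (2) and (3) bound the ranks of $P'_n$ and $P''_n$ separately. The argument does not exclude that the coordinates of $P_n''$ are linear combinations, with very large coefficients, of those of $P'_n$.

## 3. Functional transcendence

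Let $u:\mathbb H\times\mathbb C^g\to\mathcal E^g(\mathbb C)$ be the usual uniformization, under which the fiber at $\tau$ is $(\mathbb C/(\mathbb Z+\tau\mathbb Z))^g$. Write $\Lambda^{\rm Zar}$ for the Zariski closure of an irreducible analytic germ $\Lambda$ in affine space. We use two forms of the Ax–Schanuel theorem.

**(AS1)** [Ax] Let $E$ be a complex elliptic curve without CM. Let $\Lambda\subset\mathbb C^g$ be an irreducible germ and $Z\subset E^g$ the Zariski closure of its image. Let $V(\Lambda)$ be the span of the $v\in\mathbb Z^g$ that are constant on $\Lambda$. Then
$$\dim Z+\dim\Lambda^{\rm Zar}\ge\dim\Lambda+g-\dim V(\Lambda).$$

**(AS2)** [Ga2] Let $\Lambda\subset\mathbb H\times\mathbb C^g$ be an irreducible germ such that the Zariski closure $Z$ of $u(\Lambda)$ over $\mathbb C$ is free. Then
$$\dim Z+\dim\Lambda^{\rm Zar}\ge\dim\Lambda+g+1.$$

For (AS2), note that $\mathcal E^g$ has no constant part. Its weakly special subvarieties that dominate $S$ are therefore components of flat subgroup schemes.

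In (AS1) the map $q_{V(\Lambda)}$ is constant on $Z$. Suppose moreover that $\dim\Lambda\ge1$ and that $W\subset\mathbb C^g$ is a space of linear forms constant on $\Lambda$. Then $\dim\Lambda^{\rm Zar}\le g-\dim(W+V(\Lambda))$, so
$$\dim Z>\dim W-\dim(W\cap V(\Lambda)).\tag{4}$$

Let $X$ be free. Call a point of $X(\mathbb C)$ *very general* if it lies on no proper subvariety defined over $\overline{\mathbb Q}$. The fiber through such a point has no CM. An irreducible complex subvariety $Z\subset X$ through it is either free or contained in that fiber. If $q_V$ is constant on $Z$, then
$$\dim Z\le\dim X-d_X(V).\tag{5}$$

In the next lemma we identify $k^g$ with the space of invariant $1$-forms on $E^g$. Given a decomposition $g=g_1+\dots+g_m$, a subspace of $k^g$ is *graded* if it is a direct sum of subspaces of the blocks $k^{g_i}$.

**Lemma 6.** *Let $k$ be a field isomorphic to $\mathbb C$ and $E/k$ an elliptic curve without CM. Let $X=\prod X_i\subset\prod E^{g_i}=E^g$ be a product of irreducible subvarieties, with $g\ge1$. Let $W\subset k^g$ be a subspace with $\dim W\ge\dim X$. Then there is a nonzero graded rational subspace $V$ such that $W\cap V$ spans the cotangent space of $q_V(X)$ at its generic point.*

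*Proof.* We may take $k=\mathbb C$. For any subspace $V$, let $d(V)$ be the dimension of its span in $\Omega_{\mathbb C(X)/\mathbb C}$. For rational $V$ this equals $\dim q_V(X)$.

The torus $(\mathbb C^\times)^m$ acts on $\mathbb C^g$ by scaling the blocks. Since $X$ is a product, $d(aV)=d(V)$ for all $a$ in the torus. So the hypothesis and the conclusion are unchanged if $W$ is replaced by $aW$. Choose $a$ minimizing $\dim(aW\cap V)$ simultaneously for the countably many rational $V$. After this replacement,
$$\dim(W\cap aV)\ge\dim(W\cap V)$$
for all $a$ and all rational $V$.

Put $f(V)=\dim(W\cap V)-d(V)$. Since $f(\mathbb C^g)\ge0=f(0)$, the maximum of $f$ on rational subspaces is attained at some $V\ne0$. The limit of $(s,s^2,\dots,s^m)V$ as $s\to0$ is graded and rational. By semicontinuity it is also a maximizer. So we may take $V$ graded. Replacing $X$ by $q_V(X)$ and $W$ by $W\cap V$, we may assume that $V=\mathbb C^g$.

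Suppose that $W$ does not span the generic cotangent space. Choose a smooth point of $X$ at which every $q_{V'}|_X$ has its generic fiber dimension. The forms in $W$ define a holomorphic map of rank $<\dim X$ on the preimage of $X$ in $\mathbb C^g$. So they are constant on a positive-dimensional irreducible germ $\Lambda$ in that preimage, above the chosen point. With $V'=V(\Lambda)$, inequality (4) gives
$$\dim X-d(V')>\dim W-\dim(W\cap V').$$
Thus $f(V')>f(\mathbb C^g)$, a contradiction. ∎

## 4. Proof of Proposition 3

### Tools

For each $n$ we work over a sufficiently large number field. Sums $\sum_\nu$ over its places carry the usual normalized weights, and arithmetic intersection numbers are normalized likewise. The *distance* between two adelic metrics on a line bundle is $\sum_\nu\sup|\log(\|\cdot\|_\nu/\|\cdot\|'_\nu)|$. The *standard* metric on $\mathcal O(1)$ is given by the maximum of the coordinates.

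Give $L$ the canonical metric $\bar L$, obtained from the standard metric by Tate's limit applied to
$$x(2p)=\frac{(x^2-\lambda)^2}{4x(x-1)(x-\lambda)}.$$
The coefficients and the resultant of this map have height $O(\max\{1,h(\lambda)\})$. So the two metrics are at distance $O(\max\{1,h(\lambda)\})$.

Any $\mathbb Q$-linear combination of pull-backs of $\bar L$ by homomorphisms $E_\lambda^g\to E_\lambda$ is canonically metrized. It is therefore arithmetically nef whenever the underlying bundle is ample [Zh].

We use three standard theorems. In the first two, $X$ is a projective variety of dimension $d$.

**(Z)** [Zh] If $\bar A$ is nef and $A$ is ample, then $\bar A^{d+1}$ is at most $(d+1)A^d$ times the essential minimum of $h_{\bar A}$ on $X$.

**(Y)** [Yu], [YZ, §5.2] If $\bar A,\bar B$ are nef adelic $\mathbb Q$-line bundles with $\bar A^{d+1}>(d+1)\bar A^d\bar B$, then a positive multiple of $\bar A-\bar B$ has a nonzero section of supremum norm at most $1$ at every place.

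**(P)** (The product theorem [Fa, §3], [Ev].) Given $d_1,\dots,d_m\ge1$ and $\sigma>0$, there is a constant $C$ with the following property. Let $F\ne0$ be a multihomogeneous form over $\overline{\mathbb Q}$ on $\prod\mathbb P^{d_i}$, of positive degrees $a_i$ with $a_i\ge Ca_{i+1}$. Suppose that every monomial in the Taylor expansion of $F$ at an algebraic point $(z_i)$, with exponent vector $\alpha_i$ in the $i$-th block, satisfies $\sum|\alpha_i|/a_i\ge\sigma$. Then some $z_i$ is a zero of a form $G\ne0$ with
$$\deg G\le C,\qquad a_ih(G)\le C\big(h(F)+a_1+\dots+a_m\big).$$

The references place $(z_i)$ in a proper product subvariety with such bounds, and $G$ is obtained from the Chow form of a proper factor. The case $m=1$ follows from $m=2$ by taking a power of $F$ and adding a factor $\mathbb P^1$ with a point of very large height.

We also need a local estimate that is uniform in $\lambda$ and in the endomorphisms. Put $b_\nu=\max\{1,|\lambda|_\nu\}$ at finite places and $b_\nu=2\max\{1,|\lambda|_\nu\}$ at infinite places. Let $U_\nu\subset E_\lambda$ be the $\nu$-adic neighborhood $|x|_\nu>b_\nu$ of the origin.

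**Lemma 7.** *Let $\psi\in\operatorname{End}(E_\lambda)^g$ and $P\in E_\lambda^g(\overline{\mathbb Q})$. On $P+U_\nu^g$, the bundle $\psi^*\bar L$ has a nowhere vanishing analytic section $\theta$ such that $\big|\log(\|\theta\|_\nu/\|\theta(P)\|_\nu)\big|$ vanishes if $\nu$ is finite and is at most $9g|\psi|^2$ if $\nu$ is infinite.*

*Proof.* Let $\nu$ be finite. Extend the field so that the reduction is semistable. Let $x_{\min}$ be the abscissa of a minimal model and $E^1=\{|x_{\min}|_\nu>1\}$ the kernel of reduction. This subgroup is stable under endomorphisms. Either $x$ or $x/\lambda$ is the abscissa of an integral model, according as $|\lambda|_\nu\le1$ or not. So $U_\nu\subset E^1$, and $\psi$ maps $P+U_\nu^g$ into one coset of $E^1$.

The Néron function is constant on each nontrivial coset, and equals $\frac12\log|x_{\min}|_\nu$ plus a constant on $E^1$ [Si, §VI.4]. So we may take for $\theta$ the pull-back of the section $1$ of $L$ on a nontrivial coset, and that of $x_{\min}$ on $E^1$.

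Let $\nu$ be infinite. Then $U_\nu$ is a disc, on which $|x|^3/4\le|y|^2\le9|x|^3/4$. The elliptic logarithm $z=\int dx/y$ therefore satisfies $|z|^2\le16/b_\nu$ on $U_\nu$. The covolume $\mathsf a$ of the period lattice is at least the area of $U_\nu$, so $\mathsf a\ge16\pi/(9b_\nu)$.

On the universal cover of $E_\lambda$, centered above $\psi(P)$, the bundle $\bar L$ has constant curvature and has a trivialization of norm $\exp(-\pi|z|^2/\mathsf a)$. Its pull-back is the required $\theta$, because $\pi|\psi(z)|^2/\mathsf a\le9g|\psi|^2$ on $U_\nu^g$. ∎

We now prove Proposition 3. Suppose that $\dim R_n\ge t$. Let $E$ be the Legendre curve with parameter $(\lambda_n)\in F_{\le(h_n)}$. This parameter is transcendental over $\mathbb Q$, so $E$ has no CM, even if every $E_n$ does. All implied constants below are independent of $n$.

### Step 1. Height scales

Order the nonzero $v\in\mathbb Q^g$ by the growth rate of $\hat h(v(P_n))$. This is a total preorder. Its initial segments, together with $0$, form a finite flag of subspaces.

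After applying an integer matrix adapted to this flag, we have $P_n=(P_n^{(1)},\dots,P_n^{(m)})\in\prod E_n^{g_i}$ and sequences of positive integers $T_i=T_{i,n}$ with
$$h_n=o(T_1),\qquad T_i=o(T_{i+1}),\qquad \hat h(v(P_n^{(i)}))\asymp T_i\quad(0\ne v\in\mathbb Z^{g_i}).\tag{6}$$
Let $X_i\subset E^{g_i}$ be the Zariski closure of the point $P^{(i)}=(P^{(i)}_n)$ over $F_{<T_i}$, and let $d_i=\dim X_i$. By (6), $d_i\ge1$. The field $F_{<T_i}$ contains $F_{\le(h_n)}$ and the coordinates of $P^{(j)}$ for $j<i$. Hence $\sum d_i\le t$.

Let $\Theta_n$ be the linear map that multiplies the $i$-th block of $\mathbb K^g$ by $T_i^{1/2}$. Let $W=\lim\Theta_nR_n$ in the Grassmannian. By (6), $\hat h((\Theta_n^{-1}w)(P_n))\le O(1)|w|^2$ for all $w$. For $w\in\Theta_nR_n$ the same quantity is at most $O(h_n/T_1)|w|^2$. It follows that
$$\hat h\big((\Theta_n^{-1}w)(P_n)\big)=o(1)\qquad(w\in W).\tag{7}$$

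The field ${}^*\mathbb C$ is algebraically closed and has the cardinality of $\mathbb C$, so it is isomorphic to $\mathbb C$. Apply Lemma 6 over it to $X=\prod X_i$ and the span of $W$. Replace $P_n$, $X$, $W$ by $q_V(P_n)$, $q_V(X)$, $W\cap V$, and discard the empty blocks.

Properties (6) and (7) persist, and $X_i$ is still the closure of $P^{(i)}$ over $F_{<T_i}$. In addition, $W$ now spans the generic cotangent space of $X$. Put $d=\dim X$, and let $X_n=\prod X_{i,n}$ represent $X$.

Choose a basis $w_1,\dots,w_k$ of $W$. Choose $\varphi_j=\varphi_{j,n}\in(\operatorname{End}(E_n)\otimes\mathbb Q)^g$ with $\Theta_n\varphi_j\to w_j$. Let $\bar L_i$ be the sum of the pull-backs of $\bar L$ by the coordinates in the $i$-th block. On $E_n^g$ define the $\mathbb Q$-line bundles
$$\bar M=\sum_j\varphi_j^*\bar L,\qquad\bar N=\sum_iT_i^{-1}\bar L_i,$$
where $(\psi/a)^*\bar L$ means $a^{-2}\psi^*\bar L$. By (6) and (7),
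$$h_{\bar M}(P_n)=o(1),\qquad h_{\bar N}(P_n)\asymp1.\tag{8}$$
Since the $\Theta_n\varphi_j$ are bounded, there is a fixed integer $C_1$ such that the Hermitian form of $C_1N-M$ is positive definite. So $C_1\bar N-\bar M$ is nef.

### Step 2. The degree of $M$

From now on intersection numbers are taken on $X_n$. Put $\Pi=\prod T_i^{-d_i}$, so that $N^d\asymp\Pi$. We claim that
$$M^d\asymp\Pi.\tag{9}$$
The upper bound holds because $C_1N-M$ is ample.

For the lower bound, write $E_n(\mathbb C)=\mathbb C/(\mathbb Z+\tau_n\mathbb Z)$ and let $\omega_0=dz_1\wedge\dots\wedge dz_d$ on $E_n^d$. Define a positive semidefinite Hermitian form on the space $\bigwedge^d\mathbb C^g$ of invariant $d$-forms by
$$\Gamma_n(\omega,\omega')=\int_{X_n}\omega\wedge\overline{\omega'}\Big/\int_{E_n^d}\omega_0\wedge\overline{\omega_0}.$$
For a set $I$ of $d$ coordinates, let $p_I$ be the corresponding map from a resolution of $X_n$ to $E_n^d$. The diagonal entries $\Gamma_n(dz_I,dz_I)=\deg p_I$ are bounded. Hence all entries are bounded.

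The entry $\Gamma_n(dz_I,dz_J)$ is the eigenvalue of $p_{J*}p_I^*\in\operatorname{End}H^d(E_n^d,\mathbb Z)$ on the line $H^{d,0}=\mathbb C\omega_0$. This line is defined over $\mathbb Q(\tau_n)$, so the entry is an algebraic integer in $\mathbb Q(\tau_n)$. By Schneider's theorem, $\tau_n$ is quadratic or transcendental. Thus each entry is a rational or imaginary quadratic integer of bounded absolute value. There are only finitely many such numbers, so $\Gamma_n=\Gamma$ is independent of $n$.

Since $W$ spans the generic cotangent space, some product $w_J=\bigwedge_{j\in J}w_j$ of $d$ basis vectors is nonzero on $X$. It is then nonzero on almost all $X_n$, so $\Gamma(w_J,w_J)>0$.

Only the component of multidegree $(d_1,\dots,d_m)$ of a $d$-form survives on the product $X_n$. Expanding $c_1(\bar M)^d$ into nonnegative terms and keeping those indexed by $J$ gives
$$M^d\ge2^dd!\,\Gamma(\varphi_J,\varphi_J)=2^dd!\,\Pi\,\big(\Gamma(w_J,w_J)+o(1)\big).$$
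This proves (9).

### Step 3. Projections and a small section

The bundle $L_i$ is ample and is generated by the Segre monomials in the abscissas. Choose $d_i+1$ integer linear combinations of these monomials without common zero on $X_i$. They define a finite surjective map $\pi_i:X_i\to\mathbb P^{d_i}$ with $\pi_i^*\mathcal O(1)=L_i$. Since $P^{(i)}$ is generic, $\pi_i$ is étale at $P^{(i)}$ and no coordinate of $\pi_i(P^{(i)})$ vanishes. Put $\pi=\prod\pi_i$.

By the Nullstellensatz, a power of each Segre monomial is a combination on $X_i$ of the chosen sections, with polynomial coefficients over $F_{<T_i}$. Together with $h_n=o(T_i)$, this shows:

$$\text{on }X_{i,n}\text{, the metric of }\bar L_i\text{ is at distance }o(T_i)\text{ from the standard metric of }\pi_i^*\mathcal O(1).\tag{10}$$

The points of $X_n$ whose images under $\pi$ have roots of unity as coordinates are Zariski dense. By (10) they have $h_{\bar N}=o(1)$, uniformly. So (Z) gives $\bar N^{d+1}=o(\Pi)$.

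For $\eta>0$, let $\bar M(\eta)$ be $\bar M$ with its archimedean metrics multiplied by $\exp(-\eta)$. Since $\bar M$, $\bar N$ and $C_1\bar N-\bar M$ are nef,
$$\bar M(\eta)^{d+1}\ge(d+1)\eta M^d,$$
$$\bar M(\eta)^d\bar N\le C_1^d\bar N^{d+1}+d\eta C_1^{d-1}N^d=(o(1)+O(\eta))\Pi.$$
By (9), theorem (Y) applies to $\bar M(\eta)$ and $\varepsilon\bar N$, for a fixed small rational $\varepsilon>0$ and a sequence $\eta=\eta_n$ tending to $0$ slowly enough.

We obtain a positive integer $\ell=\ell_n$ and a nonzero section $s$ of $\bar B=\ell(\bar M-\varepsilon\bar N)$ on $X_n$ with
$$\sum_\nu\log\sup\|s\|_\nu\le\eta\ell=o(\ell).\tag{11}$$
Applying (Y) with second bundle zero gives a nonzero section $s'$ of $\ell((C_1+\varepsilon)\bar N-\bar M)$ that also satisfies (11). By taking powers of the sections, we may use the same $\ell$ for both and make it as divisible as needed.

### Step 4. The section vanishes to high order

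Let $\xi^{(i)}$ be the affine coordinates of $\pi_i$ minus their values at $P^{(i)}$. They are local parameters on $X_i$ at $P^{(i)}$.

We claim that there are radii $0<r_{i,\nu}\le1$, equal to $1$ for all but finitely many $\nu$, with
$$\sum_\nu\log(1/r_{i,\nu})=O(T_i),\tag{12}$$
such that the local inverse of $\pi_i$ converges for $|\xi^{(i)}|_\nu<r_{i,\nu}$ and takes values in $P_n^{(i)}+U_\nu^{g_i}$.

To prove this, let $\zeta$ be the $2g_i$ affine coordinates $(x/y,1/y)$ on $X_i-P^{(i)}$ near the origin. By étaleness, $\zeta$ is determined as a function of $\xi=\xi^{(i)}$ by a polynomial system $\zeta=\Phi(\xi,\zeta)$ over $F_{\le T_i}$, with $\Phi(0,0)=0$ and $\partial_\zeta\Phi(0,0)=0$.

Let $A_\nu$ be the maximum of $b_\nu$ and the $\nu$-adic absolute values of the coefficients of $\Phi_n$. At infinite places multiply it by a large constant depending only on $g$ and $\deg\Phi$. Then $\sum_\nu\log A_\nu=O(T_i)$.

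If $\rho<A_\nu^{-2}$ and $|\xi|_\nu\le\rho/A_\nu$, then $\Phi_n(\xi,\cdot)$ is a contraction of the polydisc $|\zeta|_\nu\le\rho$. On this polydisc each factor has $|y|_\nu>A_\nu^2$, which forces $|x|_\nu>b_\nu$. So $r_{i,\nu}=A_\nu^{-3}$ has the required properties.

Expand $s$ at $P_n$ in the parameters $\xi^{(1)},\dots,\xi^{(m)}$. Among the monomials that occur, choose $\xi^\alpha$ with $\sum T_i|\alpha_i|$ minimal. No proper divisor of this monomial occurs. Its coefficient therefore defines a nonzero element $s_\alpha$ of the fiber of $B$ at $P_n$, independently of the trivialization.

Trivialize $B$ on $P_n+U_\nu^g$ using Lemma 7. Since $|\varphi_j|^2=O(1/T_1)$, the logarithm of the norm of this trivialization varies by $O(\ell/T_1)=o(\ell)$ at infinite places. It is constant at finite places. Cauchy's inequality at every place, together with (11) and (12), gives
$$-h_{\bar B}(P_n)=\sum_\nu\log\|s_\alpha\|_\nu\le o(\ell)+O\Big(\sum_iT_i|\alpha_i|\Big).$$
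By (8), the left side is at least a fixed positive multiple of $\ell$. Hence there is a fixed $\sigma>0$ such that every monomial occurring in $s$ satisfies
$$\sum_iT_i|\alpha_i|\ge\sigma\ell.\tag{13}$$

### Step 5. The contradiction

The product $ss'$ is a nonzero section of $\ell C_1N=\pi^*\mathcal O(\ell C_1/T_1,\dots,\ell C_1/T_m)$. Let $F\ne0$ be its norm under $\pi$. It is a multihomogeneous form of degrees $a_i=\ell C_1\deg(\pi)/T_i$, and $\deg\pi$ does not depend on $n$.

At every place, the coefficients of a form are bounded by its standard supremum norm. So (10) and (11) give $h(F)=o(\ell)$.

In local trivializations, $\pi^*F/(ss')$ is a rational function that is integral over the local ring of $X_n$ at the smooth point $P_n$. It is therefore regular there. By (13), every monomial of $F$ at $\pi(P_n)$ satisfies
$$\sum_i|\alpha_i|/a_i\ge\sigma/(C_1\deg\pi).$$
Also $a_i/a_{i+1}\to\infty$ and $\sum a_i=o(\ell)$.

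By (P), for some $i$ the point $\pi_i(P_n^{(i)})$ is a zero of a nonzero form of bounded degree and of height $o(\ell)/a_i=o(T_i)$. After normalizing one coefficient to $1$, these forms define a hypersurface over $F_{<T_i}$ through $\pi_i(P^{(i)})$. But $\pi_i(P^{(i)})$ is a generic point of $\mathbb P^{d_i}$ over that field. This contradiction proves Proposition 3. ∎

## 5. Proof of Proposition 4

On $\mathbb H\times\mathbb C^g$ write $z=\alpha+\tau\beta$ with $\alpha,\beta\in\mathbb R^g$. For $v\in\mathbb R^g$ put
$$\vartheta_v=d\,v(\alpha)+\tau\,d\,v(\beta),\qquad\omega_v=i\,\vartheta_v\wedge\overline{\vartheta_v}/\operatorname{Im}\tau.$$
The form $\omega_v$ descends to a semipositive $(1,1)$-form on $\mathcal E^g(\mathbb C)$.

We use the following facts from the theory of Yuan and Zhang [YZ, §§5.2–5.4, 6.1]; see also [Ge, §6].

* The bundle $L$ extends to a nef adelic line bundle $\bar L$ on $\mathcal E$ with height function $\hat h$. The map $v\mapsto v^*\bar L$ is quadratic, so it extends to $\mathbb Q^g$. The curvature of $v^*\bar L$ is $\omega_v$.
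* Let $\bar A,\bar B$ be nef adelic line bundles on a quasi-projective variety of dimension $d$, with geometric parts $\tilde A,\tilde B$. Then $\tilde A^d\ge\int c_1(\bar A)^d$. If $\tilde A^d>d\,\tilde A^{d-1}\tilde B$, then $\tilde A-\tilde B$ is big, and $h_{\bar A}-h_{\bar B}$ is bounded below on a dense open subset.

Suppose that $\dim R_n\ge\dim X$, and let $W=\lim R_n\subset\mathbb R^g$. Since $\hat h(P_n)=O(h_n)$,
$$\hat h(w(P_n))=o(h_n)\qquad(w\in W).\tag{14}$$
For rational $V$ put $f(V)=\dim(W_{\mathbb C}\cap V)-d_X(V)$. Then $f(\mathbb C^g)\ge0$ and $f(0)=-1$. Take a maximizer $V$ and replace $X,P_n,W$ by $q_V(X),q_V(P_n),W\cap V$. Then (14) persists, $\mathbb C^g$ maximizes $f$, and $\dim W\ge d:=\dim X$.

Let $(w_j)$ be a basis of $W$. We claim that $(\sum\omega_{w_j})^d$ does not vanish identically on the smooth locus of $X$.

The kernel of $\sum\omega_{w_j}$ is the kernel of the differential of the real-analytic map $(w_j(\alpha),w_j(\beta))_j$. If the claim fails, this map has positive-dimensional fibers on a nonempty open subset of $u^{-1}(X)$. These fibers are complex analytic, since they are cut out by equations $w_j(z)=a_j+b_j\tau$ with real constants $a_j,b_j$. Take a positive-dimensional irreducible germ $\Lambda$ of such a fiber, above a very general point of $X$.

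If $\tau$ is non-constant on $\Lambda$, then (AS2) applies with $\dim\Lambda^{\rm Zar}\le g+1-\dim W$. It gives $d>\dim W$, which is false. If $\tau$ is constant on $\Lambda$, then every $w\in W$ is constant on $\Lambda$. In this case (4) and (5) give $f(V(\Lambda))>f(\mathbb C^g)$, which is also false. This proves the claim.

For $\varphi_j\in\mathbb Q^g$ put $\bar A_\varphi=\sum\varphi_j^*\bar L|_X$. Let $\bar B=\lambda^*\mathcal O(1)$ with its standard metric. By the claim and integration over a compact set, $\tilde A_\varphi^d$ has a positive lower bound for $\varphi$ near $(w_j)$. The number $\tilde A_\varphi^{d-1}\tilde B$ is polynomial in $\varphi$, so it is bounded there.

Hence there is $\varepsilon>0$, *independent of $\varphi$*, such that for every rational $\varphi$ near $(w_j)$ we have
$$\sum_j\hat h(\varphi_j(P))\ge\varepsilon h(\lambda)-C_\varphi$$
on a dense open subset of $X$ depending on $\varphi$. Evaluate this at $P_n$, divide by $h_n$ and take the limit. By (14),
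$$\varepsilon\le\Big(\sum_j|\varphi_j-w_j|^2\Big)\lim\frac{\hat h(P_n)}{h_n}.$$
This fails when $\varphi$ is close enough to $(w_j)$. ∎

## 6. Proof of Proposition 5

Put $e=1$ in case (i) and $e=0$ in case (ii). In case (ii) we may assume either that all $E_n$ have CM, or that none does and all are isogenous to $E_0$.

Let $R_n\subset\mathbb C^g$ be the span of the relations of $P_n$, taken over $\mathbb Z$ in case (i) and over $\operatorname{End}(E_n)$ in case (ii). Put $k=\dim R_n$. We must show that $k<\dim X+e$.

We use induction on $g$. The case $g=0$ is trivial. Suppose that
$$k\ge\dim X+e.\tag{15}$$
For each rational $V\ne\mathbb C^g$, the induction hypothesis applied to $q_V(P_n)$ gives, for almost all $n$,
$$\dim(R_n\cap V)<d_X(V)+e.\tag{16}$$

Let $K$ be a number field of definition of $X$ and $E_0$, and put $D_n=[K(P_n):K]$. Inequality (16) also holds for every $K$-conjugate of $P_n$, since its relation space is $R_n$ or the complex conjugate of $R_n$.

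### Step 1. Parameters of polynomial size

Let $\mathcal B\subset\mathbb H$ be a finite union of $\mathrm{SL}_2(\mathbb Z)$-translates of the standard fundamental domain that maps onto $S(\mathbb C)$. Put
$$\mathcal F=\{(\tau,\alpha+\tau\beta):\tau\in\mathcal B,\ \alpha,\beta\in[0,1)^g\}.$$
The map $u|_{\mathcal F}$ is definable in $\mathbb R_{\rm an,exp}$ [PS]. Lift each $K$-conjugate $Q$ of $P_n$ to a point $(\tau,z)\in\mathcal F$. In each of the three cases we have $D_n\to\infty$ and $h_n\le D_n^{O(1)}$.

* In case (i), this follows from Northcott's theorem and the genericity of $(\lambda_n)$.
* In the CM case, the discriminant $\Delta_n$ of $\operatorname{End}(E_n)$ satisfies $|\Delta_n|\to\infty$. Siegel's class number bound gives $|\Delta_n|=O(D_n^3)$. The $j$-invariant is an algebraic integer whose conjugates are $O(\exp(\pi|\Delta_n|^{1/2}))$, so $h_n=O(|\Delta_n|^{1/2})$. The primitive integer quadratic polynomial $\gamma$ with root $\tau$ has coefficients $O(|\Delta_n|)$.
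* In the isogeny case, the minimal degree $N_n$ of an isogeny $E_0\to E_n$ tends to infinity. It is at most $(2D_n)^{O(1)}$ by the Masser–Wüstholz estimate in the form of [GR]. Faltings' isogeny inequality gives $h_n=O(\log N_n)$. Fix a period ratio $\tau_0$ of $E_0$. Then $\tau=\gamma\tau_0$ for an integer matrix $\gamma$ of positive determinant with entries at most $N_n^{O(1)}$ in absolute value [HP1, Lemma 5.2].

We use Masser's bound for linear relations ([Ma]; see [BC, §6]). Consider $r$ points of $E_\lambda$ of Néron–Tate height at most $q$, where $q\ge1$, defined together with $\lambda$ over a number field of degree $D$. Their lattice of $\mathbb Z$-relations is generated by vectors of norm at most $(2Dq\max\{1,h(\lambda)\})^{C(r)}$.

Apply this to the coordinates $Q_i$ of $Q$. In the CM case, write the endomorphism ring as $\mathbb Z[\rho]$, where $\rho$ is $\tau$ times the leading coefficient of $\gamma$, and apply it to the points $Q_i,\rho Q_i$. We obtain integer $k\times g$ matrices $A_1,A_2$ and vectors $a,b\in\mathbb Z^k$ such that
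$$A=A_1+\tau A_2\ \text{ has rank }k,\qquad Az=a+\tau b.\tag{17}$$
The rows of $A$ span the relation space of $Q$, and $A_2=0$ outside the CM case. Since $(\tau,z)\in\mathcal F$, the integer point $p=(A_1,A_2,a,b,\gamma)$ has norm at most $D_n^{O(1)}$. In case (i) we omit $\gamma$.

Let $\mathcal Z$ be the definable set of all pairs $(p,\zeta)$, with $p$ real and $\zeta=(\tau,z)\in\mathcal F$, such that $u(\zeta)\in X$ and (17) holds. In the CM case we also require $\deg\gamma=2$ and $\gamma(\tau)=0$. In the isogeny case we require $\det\gamma>0$ and $\tau=\gamma\tau_0$. The conjugates of $P_n$ give a set $\Sigma_n\subset\mathcal Z$ of $D_n$ points with pairwise distinct $\zeta$.

### Step 2. Arcs through good points

Call $(p,\zeta)\in\mathcal Z$ *good* if $u(\zeta)$ is very general in $X$ and the row space $R$ of $A$ satisfies (16) for all rational $V\ne\mathbb C^g$.

**Claim.** *Let $(p(t),\zeta(t))$ be real-analytic near $t=0$, lie in $\mathcal Z$ for small $t\ge0$, and be good at $t=0$. If the coordinates of $p(t)$ are algebraic functions of $t$, then $\zeta(t)$ is constant.*

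Suppose not. Extend the functions to complex $t$. The image of $\zeta$ is then a one-dimensional germ $\Lambda$ with $u(\Lambda)\subset X$. The field $\mathbb C(p(t),\tau(t))$ has transcendence degree at most $1+e$, because in case (ii) $\tau$ is algebraic over $\mathbb C(\gamma)$.

If $\tau(t)$ is non-constant, then (17) gives $\dim\Lambda^{\rm Zar}\le1+e+g-k$. By (AS2), $\dim X\ge k+1-e$. This contradicts (15).

If $\tau(t)$ is constant, put $V=V(\Lambda)$. This is a proper subspace, since $z(t)$ is non-constant. Let $R$ be the row space of $A$ at $t=0$. By (17) and the definition of $V$, the vector $z(t)$ satisfies at least $\dim(R+V)$ independent affine-linear equations over $\mathbb C(p(t))$. So $\dim\Lambda^{\rm Zar}\le1+g-\dim(R+V)$. Now (AS1) and (5) give
$$\dim X-d_X(V)\ge\dim(R+V)-\dim V=k-\dim(R\cap V).$$
Together with (15), this contradicts (16) for $R$. The claim follows.

### Step 3. Counting

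Call a definable subset of $\mathcal Z$ *large* if, for some $\eta>0$, it contains at least $\eta D_n$ points of $\Sigma_n$ for almost all $n$. Choose a large set $\mathcal C$ of minimal dimension. By analytic cell decomposition [DM], we may take $\mathcal C$ to be an analytic cell, with the coordinates $p$ listed first.

The points of $\mathcal C$ that are not good form a countable union of closed real-analytic subsets. Each subset is given either by $u(\zeta)\in X'$, for a proper closed $X'\subset X$ defined over $K$, or by the failure of (16) for one $V$. Each misses $\Sigma_n$ for almost all $n$, so it is a proper subset of $\mathcal C$. Since $\mathcal C$ is a connected analytic manifold, each is nowhere dense. By Baire's theorem, the good points are dense in $\mathcal C$.

The fibers of $\mathcal C$ over the $p$-space are analytic cells, all of the same dimension. The Claim, applied with $p(t)$ constant, shows that this dimension is zero. So $\mathcal C$ is the graph of an analytic function $\zeta(p)$ on a cell $\mathcal C'$.

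We use the block form of the Pila–Wilkie theorem [Pi, Theorem 3.6]. For each $\epsilon>0$, there are finitely many definable families of *blocks* contained in $\mathcal C'$ such that the rational points of $\mathcal C'$ of height at most $T$ lie in $O(T^\epsilon)$ of these blocks. A block is a connected definable $C^1$-submanifold that is open in a semialgebraic $C^1$-submanifold. It may be a point.

Let $\Omega\subset\mathcal C'$ be the definable set of those $p$ that lie on a block $B$ of these families with $d\zeta|_{T_pB}\ne0$. On the part of a block $B$ where $d\zeta|_{T_pB}=0$, the function $\zeta$ takes a uniformly bounded number of values. Indeed, this part decomposes into a uniformly bounded number of $C^1$-cells, and $\zeta$ is constant on each.

The points of $\Sigma_n$ have distinct $\zeta$ and integer parameters of size $D_n^{O(1)}$. For small $\epsilon$, therefore, only $O(D_n^{1/2})$ points of $\Sigma_n\cap\mathcal C$ lie above $\mathcal C'\smallsetminus\Omega$. Hence the part of $\mathcal C$ above $\Omega$ is large. By minimality it has the same dimension as $\mathcal C$. So it has nonempty interior in $\mathcal C$ and contains a good point $(p_0,\zeta(p_0))$.

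By the definition of $\Omega$, there is a semialgebraic $C^1$-arc in $\mathcal C'$, starting at $p_0$, along which $\zeta$ has nonzero derivative at $p_0$. After a Puiseux reparametrization, this arc $p(t)$ is algebraic and analytic at $t=0$. The function $\zeta$ extends analytically to a neighborhood of $p_0$, so $\zeta(p(t))$ is analytic and non-constant. This contradicts the Claim.

Proposition 5 follows, and the proof of Theorem 1 is complete. ∎
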